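\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfD}{\mathsf D}
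\newcommand{\nn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Outcropping fronts in layered shallow water]{Existence and stability of outcropping fronts for the multilayer shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional rotating multilayer shallow water equations when layers end along disjoint moving curves. Such a front is a physical vacuum boundary for one layer and a line of discontinuity for the gradients of the others. We prove the local existence of piecewise smooth solutions for large compatible data, together with $L^2$ stability and uniqueness among Lipschitz solutions. We assume a pointwise bound on the shear, which is sharp for two layers up to the case of equality. We also assume that the potential vorticity of a layer is constant near the points where it grazes the front of another layer, and we show that this assumption cannot simply be dropped. The solutions are constructed by a Nash--Moser iteration in anisotropic norms.
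\end{abstract}
\maketitle

\section{Introduction}

Layered models are a basic tool for describing stratified flows in oceans, lakes and estuaries. A layer often covers only a part of the horizontal domain. Examples are a lens of warm water on a colder ocean, a buoyant coastal current, and a pool of dense water on a sloping bottom. The curve along which a layer ends is called an outcropping front; see \cite{KPS,GZB} for the physical background. We consider $N$ layers with constant densities $0<\rho_1<\dots<\rho_N$, numbered from the top, and governed by
\begin{equation}\label{sw}
\left\{\begin{aligned}
&\p_th_j+\dv(h_ju_j)=0,\\
&\p_tu_j+u_j\cdot\nabla u_j+fu_j^\perp+g\nabla\Big(b+\sum_{k\ge j}h_k+\sum_{k<j}\frac{\rho_k}{\rho_j}h_k\Big)=0
\end{aligned}\right.
\qquad\text{in }\{h_j>0\}.
\end{equation}
Here $x\in\T^2$, $h_j\ge0$ and $u_j\in\R^2$ are the thickness and the velocity of layer $j$, $g>0$ is the gravity, and $(v_1,v_2)^\perp=(-v_2,v_1)$. The Coriolis parameter $f(x)$ and the bottom elevation $b(x)$ are given smooth functions.

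The Cauchy problem for \eqref{sw} has been studied under the non-cavitation assumption $\inf h_j>0$. The hyperbolic region of the two-layer system was found by Ovsyannikov \cite{Ov}. Local well-posedness in Sobolev spaces for small shear was proved by Monjarret \cite{Mo1,Mo2} and Duch\^ene \cite{Du}. Adim--Bianchini--Duch\^ene \cite{ABD} gave an explicit symmetrizer for two layers in one dimension. Its positivity is the condition that appears in the stability theory of Ripa \cite{Ri}. For models with a rigid lid we refer to \cite{GLS,BR}.

For $N=1$, a front is a shoreline, and \eqref{sw} is an isentropic Euler system with a physical vacuum boundary. The local theory of such boundaries is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}. See also Ifrim--Tataru \cite{IT} for rough data, Lannes--M\'etivier \cite{LM} for the one-dimensional shoreline problem, and Makino \cite{Ma} and Zhong \cite{Zh} for Nash--Moser constructions at a physical vacuum. For $N\ge2$, fronts have been investigated through normal modes and numerical simulation \cite{KPS,GZB}. Camassa--Falqui--Ortenzi--Pedroni--Thomson \cite{Ca} analyzed the contact of an interface with a horizontal boundary in one-dimensional models. To our knowledge, there has been no general existence theorem for \eqref{sw} with a front lying in another active layer, even in one dimension.

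In this paper we prove such a theorem in two dimensions, for any number of layers and without smallness or symmetry assumptions. There are three difficulties that do not occur for a single layer.

First, the waves of the vanishing layer slow down to speed zero at the front, while the waves of the other layers cross it. The two kinds of waves are coupled at the principal order, and the other layers have a kink on the front. We use coordinates that are Lagrangian for each layer near its own front, and we take the Bernoulli functions and mass fluxes as unknowns of the linearized problem. The spatial operator is then a fixed skew-adjoint operator that encodes all conditions on the fronts. It commutes with the Lie derivatives along all vector fields tangent to the fronts.

Second, near a front the vanishing layer behaves like the equation $\p_t^2=\p_z(z\p_z)$, where $z$ is the distance to the front. A normal derivative thus costs two tangential derivatives, and the coupling passes this cost on to every layer. We therefore work on both sides of the fronts with the anisotropic scale of Chen \cite{Ch}. The combination of this scale with a Nash--Moser iteration goes back to Alinhac \cite{Al}. It was developed for current-vortex sheets in \cite{CW,Tr} and for vortex sheets in two-phase flow by Huang--Wang--Yuan \cite{HWY}. From these works we take the rule for counting derivatives, the good unknown, and the reduction to functions that vanish in the past. In our problem the energy itself degenerates, and the velocity of the vanishing layer is recovered by Hardy's inequality, a device also used in \cite{CS}.

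Third, the particles of a layer may cross the front of another layer, and at some points they graze it. The front is then a characteristic surface of variable multiplicity. We show that this produces a real obstruction to piecewise smoothness. We avoid it by assuming that the potential vorticity is constant near the grazing points. To keep this property during the iteration, we recompute the potential vorticity from its transport equation at each step and never smooth it.

Section \ref{s2} formulates the problem and states the results. Section \ref{s3} contains the linear theory. Approximate solutions and compatible data are constructed in Section \ref{s4}. The iteration is set up in Section \ref{s5}, its errors are estimated in Section \ref{s6}, and the main theorems are proved in Section \ref{s7}. Appendix \ref{appA} treats interpolation and smoothing, and Appendix \ref{appB} contains the computation at grazing points.

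\section{Outcropping Front Problem}\label{s2}

Put $r_j=\rho_jh_j$, $G_{jk}=g/\max(\rho_j,\rho_k)$ and $P_j=gb+(Gr)_j$. The matrix $G$ is symmetric, and \eqref{sw} becomes
\begin{equation}\label{sys}
\p_tr_j+\dv(r_ju_j)=0,\qquad \p_tu_j+u_j\cdot\nabla u_j+fu_j^\perp+\nabla P_j=0\qquad\text{in }\{r_j>0\}.
\end{equation}
With $\curl v=\p_1v_2-\p_2v_1$, the potential vorticity $q_j=(f+\curl u_j)/r_j$ satisfies $(\p_t+u_j\cdot\nabla)q_j=0$.

Let $\Omega_1,\dots,\Omega_N\subset\T^2$ be open sets with smooth, pairwise disjoint boundaries $\Gamma_1,\dots,\Gamma_N$. These may be empty or disconnected. Put $\Gamma=\bigcup_j\Gamma_j$. The side of $\Gamma_i$ that lies in $\Omega_i$ is called \emph{wet}, and the other side \emph{dry}. We denote by $\nu$ the unit normal pointing to the wet side, by $\tau$ the tangent vector with $\tau^\perp=\nu$, and by $[\phi]$ the wet trace of $\phi$ minus its dry trace. A function is \emph{piecewise smooth} if it is $C^\infty$ off $\Gamma$, and up to $\Gamma$ from each side on which it is defined. Quantities with index $j$ are defined on $\Omega_j$, and $r_j$ is extended by zero.

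\begin{definition}
A \emph{Lipschitz solution} consists of Lipschitz functions $r_j\ge0$, $u_j$ of $(t,x)$ that satisfy \eqref{sys} almost everywhere. The values of $u_j$ on $\{r_j=0\}$ are disregarded. A Lipschitz solution on $[0,T]$ is \emph{regular} if there is a smooth family of diffeomorphisms $X(t,\cdot)$ of $\T^2$, with $X(0,y)=y$, such that
\[
\Omega_j(t):=\{r_j(t,\cdot)>0\}=X(t,\Omega_j),
\]
the functions $r_j\circ X$, $u_j\circ X$ are piecewise smooth on $[0,T]\times\Omega_j$, and the wet trace of $\nabla r_j$ on $\Gamma_j(t):=\p\Omega_j(t)$ does not vanish.
\end{definition}

For a regular solution, the mass equation shows that $\p_t+u_i\cdot\nabla$ is tangent to the moving front $\Gamma_i(t)$.

Given a point $x$ and a vector $U\in\R^2$, we define the matrix
\[
\cR(U)=\Big(G_{jk}-\delta_{jk}\frac{|u_j-U|^2}{r_j}\Big),
\]
where $j,k$ run over the layers with $x\in\overline{\Omega_j}$, and the quotient is zero if $u_j=U$. The \emph{grazing set} of layer $j$ for initial data $(r^0,u^0)$ is the compact set
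\[
K_j=\bigcup_{i\ne j}\{x\in\Gamma_i\cap\Omega_j:\ (u^0_j-u^0_i)\cdot\nu=0\}.
\]
We make the following assumptions on the data.
\begin{itemize}
\item[(A1)] $r_j^0,u_j^0$ are continuous and piecewise smooth on $\overline{\Omega_j}$, and $r_j^0>0$ in $\Omega_j$. On $\Gamma_j$ we have $r_j^0=0$ and $\p_\nu r_j^0>0$.
\item[(A2)] For every $x\in\T^2$ there is $U\in\R^2$, with $U=u_i^0(x)$ if $x\in\Gamma_i$, such that $\cR(U)$ is positive definite at $x$.
\item[(A3)] $q_j^0$ is constant in a neighborhood of each point of $K_j$.
\end{itemize}
On each component of $\T^2\setminus\Gamma$, the system \eqref{sys} and the data determine formal power series $\hat r_j,\hat u_j$ in $t$, whose coefficients are smooth up to the boundary. The compatibility conditions are:
\begin{itemize}
\item[(A4)] For $i\ne j$ and all $n\ge0$, $\big[(\p_t+\hat u_i\cdot\nabla)^n(\hat r_j,\hat u_j)\big]\big|_{t=0}=0$ on $\Gamma_i\cap\Omega_j$.
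\end{itemize}
Here the coefficients of $\hat u_i$ are extended smoothly across $\Gamma_i$; the choice of extension does not matter. The data of every regular solution satisfy (A4).

We now fix the fronts. Let $x=X(t,y)$ be a smooth family of diffeomorphisms, and keep the letters $r_j,u_j,P_j,f$ for the compositions with $X$. Let $F$ be the Jacobian matrix of $X$ in $y$, and put
\begin{equation}\label{var}
\begin{gathered}
J=\det F,\qquad \gamma=(F^\top F)^{-1},\qquad U=\p_tX,\qquad a_j=F^{-1}(u_j-U),\qquad L_j=\p_t+a_j\cdot\nabla,\\
\mu_j=Jr_j,\qquad p_j=F^\top u_j,\qquad m_j=\mu_ja_j,\qquad B_j=\tfrac12|u_j|^2-U\cdot u_j+P_j.
\end{gathered}
\end{equation}
For arbitrary functions $Q_j$, which will stand for the potential vorticities, define
\begin{equation}\label{res}
\begin{aligned}
\cM_j&=\p_t\mu_j+\dv m_j,\\
\cN_j&=\p_tp_j+\nabla B_j+Q_jm_j^\perp+fF^\top U^\perp,\\
\cC_j&=\curl p_j+fJ-Q_j\mu_j .
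\end{aligned}
\end{equation}
We have $F^\top(Fv)^\perp=Jv^\perp$ and, with Eulerian derivatives on the right-hand sides,
\[
\curl p_j=J\curl u_j,\qquad \p_tp_j=F^\top\big(\p_tu_j+(\curl u_j)U^\perp+\nabla(U\cdot u_j)\big).
\]
Hence the two equations \eqref{sys}, multiplied by $J$ and by $F^\top$, read
\begin{equation}\label{fixed}
\cM_j=0,\qquad \cN_j+\cC_ja_j^\perp=0 .
\end{equation}
Since $\curl v^\perp=\dv v$ and $\curl(fF^\top U^\perp)=\p_t(fJ)$, we also have the identity
\begin{equation}\label{bianchi}
\curl\cN_j=\p_t\cC_j+Q_j\cM_j+\mu_jL_jQ_j .
\end{equation}
These formulas keep their form in any positively oriented coordinates in $y$, if $\mu_j$ is treated as a density and $p_j$, $m_j^\perp$, $F^\top U^\perp$ as one-forms.

Our main results are the following.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)}. Then there are $T>0$ and a regular solution of \eqref{sys} on $[0,T]$ with data $(r^0,u^0)$. It satisfies {\rm(A1)--(A4)} at each time.
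\end{theorem}

\begin{theorem}\label{uniq}
The solution $(\bar r,\bar u)$ of Theorem \ref{main} is the only Lipschitz solution on $[0,T]$ with its data. Moreover, with $\Omega_j(t)=\{\bar r_j>0\}$, there are $\eta>0$ and smooth cut-offs $\varphi_j(t,\cdot)\in C_c^\infty(\Omega_j(t))$ with the following property. Let $(r,u)$ be a Lipschitz solution on $[t_0,t_1]\subset[0,T]$ such that $|r_j-\bar r_j|\le\eta$, and $r_j=0$ where $\dist(x,\Omega_j(t))\ge\eta$. Then
\[
\cD(t)=\sum_j\int_{\T^2}\Big(|r_j-\bar r_j|^2+r_j|u_j-\bar u_j|^2+r_j\dist(x,\Omega_j(t))+\varphi_j^2|q_j-\bar q_j|^2\Big)dx
\]
satisfies $\cD(t)\le C\cD(t_0)$ on $[t_0,t_1]$. The constant $C$ depends only on $(\bar r,\bar u)$ and on the Lipschitz norm of $(r,u)$.
\end{theorem}

The conditions (A4) place no further restriction on the data on the wet sides of the fronts, or away from the fronts.

\begin{proposition}\label{data}
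Let $\eta>0$. Data satisfying {\rm(A1)--(A3)} can be changed by at most $\eta$ in $L^\infty$, and only in the dry half of the $\eta$-neighborhood of $\Gamma$, so that {\rm(A1)--(A4)} hold.
\end{proposition}

The next theorem explains the assumptions (A2) and (A3). Its first part is essentially classical \cite{Ov,ABD}.

\begin{theorem}\label{sharp}
Let $N=2$ and $\{i,j\}=\{1,2\}$, and assume {\rm(A1)}.
\begin{itemize}
\item[(i)] At a point of $\Omega_1\cap\Omega_2$, {\rm(A2)} holds if and only if the four gravity wave speeds are real and distinct in every direction.
\item[(ii)] At a point of $\Gamma_i\cap\Omega_j$, {\rm(A2)} is the inequality
\begin{equation}\label{shear}
|u_1^0-u_2^0|^2<g\,(1-\rho_1/\rho_2)(h_1^0+h_2^0).
\end{equation}
If the opposite strict inequality holds, then \eqref{sw} is not hyperbolic at any nearby point of $\Omega_1\cap\Omega_2$.
\item[(iii)] If a regular solution exists, then the wet traces of the data satisfy
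\begin{equation}\label{obstr}
\big(f+2\nu\cdot\p_\tau u_j^0\big)\,\p_\tau q_j^0=0
\end{equation}
at every point of $K_j$ that lies in the closure of $\Gamma_i\setminus K_j$.
\end{itemize}
\end{theorem}

\begin{remark}
Assumption (A3) does not restrict the vorticity of a layer near its own front. It holds if the layers cross each other's fronts transversally. It also holds if the layers that contain fronts have uniform potential vorticity, and so for all irrotational or one-dimensional flows with $f=0$.
\end{remark}

\begin{remark}
Suppose that \eqref{obstr} fails at a simple zero of $(u_j^0-u_i^0)\cdot\nu$, which is an open condition on the data on the wet side. Then no choice of data on the dry side leads to a regular solution. Thus some restriction at grazing points is unavoidable, although we do not claim that (A3) is the weakest one. We do not treat solutions of finite regularity without (A3), or fronts that meet each other.
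\end{remark}

\section{Tame Estimates for the Linear Problem}\label{s3}

In this section the data satisfy (A1)--(A3). We work on a time interval $[-T_0,T]$ with $0<T\le T_0\le1$. No constant depends on $T$. A function \emph{vanishes in the past} if it is zero for $t<0$.

\subsection{Collars and anisotropic norms}\label{s31}
There is a smooth vector field $U^0$ on $\T^2$ such that $U^0=u_i^0$ on the wet side near each $\Gamma_i$, and $\cR(U^0)$ is uniformly positive definite. Indeed, by (A2) and continuity, a constant vector works near any point outside $\Gamma$, and a smooth extension of $u_i^0$ works on both sides of $\Gamma_i$. Since $\cR$ is concave in $U$, these choices can be glued by a partition of unity.

Let $O_j^k=\{y:\dist(y,K_j)<k\ell\}$. We fix $\ell>0$ so small that $\overline{O_j^4}\subset\Omega_j$ and $q_j^0$ is locally constant on $O_j^4$. Near $\Gamma$ we use the positively oriented coordinates $(\sigma,z)$, where $\sigma$ is the arclength of the nearest point of $\Gamma$ and $z$ is the signed distance, positive on the wet side. Put $\Sigma_j^k=\{y\in\overline{\Omega_j}:\dist(y,\Gamma_j)\le kz_0\}$. We fix $z_0>0$ so small that:
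\begin{itemize}
\item the collars $|z|\le4z_0$ are disjoint tubular neighborhoods;
\item $U^0=u_j^0$ on $\Sigma_j^4$, and $\Sigma_j^4\cap O_j^4=\emptyset$;
\item $(u_j^0-U^0)\cdot\nabla z\ne0$ in the collar of $\Gamma\cap\Omega_j$ outside $O_j^1$.
\end{itemize}
For $k=1,2,3$, let $\chi_{j,k}$ be a smooth function on $\overline{\Omega_j}$, equal to $1$ on $\Sigma_j^k$ and supported in $\Sigma_j^{k+1/2}$. We extend it by zero. Let $d_j$ be a smooth positive function on $\Omega_j$ that equals $z$ on $\Sigma_j^4$, and put
\[
\kappa_j=\chi_{j,1}\,(f+\curl u_j^0).
\]

Let $Z_0=\p_t$, and let $Z_1,\dots,Z_M$ be smooth vector fields on $\T^2$ that generate the module of vector fields tangent to $\Gamma$. For a word $I$, the corresponding product is denoted by $Z^I$. For piecewise smooth $\phi$ we set
\[
|\phi|_s=\max_{|I|+2|\beta|\le s}\ \sup|\p_y^\beta Z^I\phi| ,
\]
and we call $|I|+2|\beta|$ the \emph{weight} of the derivative. In a collar one may equivalently use the derivatives $\p_z^kZ^\alpha$ of weight $|\alpha|+2k$, where $Z^\alpha=\p_t^{\alpha_0}\p_\sigma^{\alpha_1}(z\p_z)^{\alpha_2}$. For a parameter $\Lambda\ge1$ we also set
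\[
\nn\phi_s=\max_{l\le s}\Lambda^{-l}|\phi|_l,\qquad \sfE_s(\phi)(t)=\sum_{|I|\le s}\Lambda^{-|I|}\|Z^I\phi(t)\|_{L^2}.
\]
By the Leibniz and chain rules, $\nn{\phi\psi}_s\le C\nn\phi_s\nn\psi_s$ and $\sfE_s(\phi\psi)\le C\nn\phi_s\sfE_s(\psi)$. Likewise, a smooth function of quantities that are bounded in $\nn\cdot_s$, and stay in a compact subset of its domain, is bounded in $\nn\cdot_s$. All these bounds are uniform in $\Lambda$.

\subsection{The effective linear system}
A triple $(X,r,u)$ is \emph{admissible} if $X$ is smooth, $r_j,u_j$ are continuous and piecewise smooth on $[-T_0,T]\times\overline{\Omega_j}$, and
\begin{equation}\label{adm}
r_j=0\ \text{ on }\Gamma_j,\qquad u_j=\p_tX\ \text{ on }\Sigma_j^2 .
\end{equation}
A \emph{basic state} consists of an admissible triple and continuous, piecewise smooth functions $Q_j$ such that, for a fixed $c_0>0$,
\begin{gather}
J\ge c_0,\qquad r_j\ge c_0d_j,\qquad \cR(\p_tX)\ge c_0,\qquad 5T_0\sup|a_j|\le\ell,\label{b1}\\
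|a_j\cdot\nabla z|\ge c_0\ \text{ in the collar of $\Gamma\cap\Omega_j$ outside $O_j^1$},\label{b2}\\
Q_j\text{ is locally constant on }O_j^3,\qquad Q_j=0\text{ on }\Sigma_j^1.\label{b3}
\end{gather}
We fix an integer $s\ge6$ and numbers $\Lambda\ge1$, $K$ such that
\begin{equation}\label{H}
X-y,\ F,\ U,\ u_j,\ r_j/d_j,\ Q_j\ \text{ and their first derivatives satisfy }\nn\cdot_s\le K.
\end{equation}
In the rest of this section, $C$ may depend on $s,K,c_0,T_0$ and the data, but not on $\Lambda$. A function with $\nn\cdot_s\le C$ is called a \emph{coefficient}. For every $s$, \eqref{H} holds with $\Lambda=1$ and some $K$. Hence all qualitative conclusions below hold to every order.

Given variations $(\dot r_j,\dot u_j)$, the variations of the quantities \eqref{var} at fixed $X$ are
\begin{equation}\label{dots}
\dot\mu_j=J\dot r_j,\quad \dot p_j=F^\top\dot u_j,\quad \dot m_j=\dot\mu_ja_j+\mu_j\gamma\dot p_j,\quad \dot B_j=a_j\cdot\dot p_j+(G\dot r)_j .
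\end{equation}

\begin{lemma}\label{alg}
{\rm(i)} $\sum_j(\dot\mu_j\dot B_j+\dot p_j\cdot\dot m_j)\ge C^{-1}\sum_j(\dot\mu_j^2+d_j|\dot p_j|^2)$.

{\rm(ii)} At each point of $\Sigma_i^2$, the linear map
\[
\big(\dot\mu_i,(\dot\mu_j,\dot p_j)_{j\ne i}\big)\longmapsto\big(\dot B_i,(\dot B_j,\dot m_j\cdot\nu,\dot p_j\cdot\tau)_{j\ne i}\big)
\]
has an inverse bounded by $C$. The same holds on the dry side of $\Gamma_i$ with $\dot\mu_i,\dot B_i$ omitted.
\end{lemma}

\begin{proof}
The left-hand side of (i) equals
\[
J\Big(\cR(U)\dot r\cdot\dot r+\sum_jr_j\Big|\dot u_j+\frac{u_j-U}{r_j}\dot r_j\Big|^2\Big),
\]
and $(u_j-U)/r_j$ is bounded by \eqref{adm}. This gives (i). In (ii) we have $a_i=0$, so the map does not involve $\dot p_i$. Apply (i) with $\dot p_i=0$, and write $\dot p\cdot\dot m=(\dot p\cdot\nu)(\dot m\cdot\nu)+(\dot p\cdot\tau)(\dot m\cdot\tau)$. If $V$ is the argument and $V'$ its image, we obtain $|V|^2\le C|V||V'|$.
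\end{proof}

The next lemma is the good unknown identity of \cite{Al} in our variables. We write $\cL_\xi$ for the Lie derivative, so that $\cL_\xi p=\xi\cdot\nabla p+\sum_kp_k\nabla\xi_k$ for a one-form $p$.

\begin{lemma}\label{good}
Let $\xi(t,y)$ be a smooth vector field, and consider the variation
\begin{equation}\label{delta}
\delta X=F\xi,\qquad(\delta r,\delta u,\delta Q)=(\dot r,\dot u,\dot Q)+\xi\cdot\nabla(r,u,Q).
\end{equation}
Then, off $\Gamma$,
\begin{align*}
\delta a_j&=\gamma\dot p_j+\xi\cdot\nabla a_j-L_j\xi,\\
\delta\cM_j&=\p_t\dot\mu_j+\dv\dot m_j+\dv(\cM_j\xi),\\
\delta\cN_j&=\p_t\dot p_j+\nabla\dot B_j+Q_j\dot m_j^\perp+\dot Q_jm_j^\perp+\cL_\xi\cN_j+\cC_j\,\p_t\xi^\perp .
\end{align*}
\end{lemma}

\begin{proof}
The case $\xi=0$ is \eqref{dots}. By linearity we may thus assume that the dotted quantities vanish. Write $\xi_t=\p_t\xi$ and drop $j$. Then $\delta U=\xi\cdot\nabla U+F\xi_t$, which gives the formula for $\delta a$, and
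\begin{gather*}
\delta\mu=\dv(\mu\xi),\qquad\delta p=\cL_\xi p,\qquad\delta B=\xi\cdot\nabla B-p\cdot\xi_t,\\
\delta m^\perp=\cL_\xi m^\perp-\mu\xi_t^\perp,\qquad\delta(fF^\top U^\perp)=\cL_\xi(fF^\top U^\perp)+fJ\xi_t^\perp .
\end{gather*}
It remains to use that $\cL_\xi$ commutes with $\nabla$ and $\curl$, and that $\cL_{\xi_t}p-\nabla(p\cdot\xi_t)=(\curl p)\xi_t^\perp$.
\end{proof}

With $\tilde Q_j=Q_j+\kappa_j/\mu_j$, the effective linear system is
\begin{align}
&\p_t\dot\mu_j+\dv\dot m_j=\sff_j,\label{L1}\\
&\p_t\dot p_j+\nabla\dot B_j+\tilde Q_j\dot m_j^\perp+\dot Q_jm_j^\perp=\sfg_j,\label{L2}\\
&L_j\dot Q_j+\gamma\dot p_j\cdot\nabla Q_j=0\label{L3}
\end{align}
in $\Omega_j\setminus\Gamma$, with the transmission conditions
\begin{equation}\label{L4}
[\dot B_j]=[\dot m_j\cdot\nu]=[\dot Q_j]=0\qquad\text{on }\Gamma\cap\Omega_j .
\end{equation}
No condition is imposed on layer $j$ at $\Gamma_j$.

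\subsection{Transport across the fronts}
In the collar of $\Gamma\cap\Omega_j$, let $\beta_j=\vartheta_j/a_j^z$, where the smooth function $\vartheta_j$ vanishes near $\overline{O_j^1}$ and equals $1$ outside $O_j^2$. By \eqref{b2}, $\beta_j$ is a coefficient, and
\begin{equation}\label{dz}
\p_z=\beta_j\,(L_j-\p_t-a_j^\sigma\p_\sigma)\qquad\text{outside }O_j^2 .
\end{equation}
The following lemma uses no assumption on $Q$.

\begin{lemma}\label{transport}
Let $k\in\{2,3\}$, and let $\psi$ be piecewise smooth on $\Omega_j$ and vanish in the past and on $O_j^{k+1}$. Then $L_j\phi=\psi$ has a unique continuous, piecewise smooth solution that vanishes in the past. It vanishes on $O_j^k$, and
\[
\sfE_s(\phi)(t)\le C\int_0^t\sfE_s(\psi)\,dt',\qquad\nn\phi_s\le C\nn\psi_s .
\]
\end{lemma}

\begin{proof}
The field $a_j$ is Lipschitz and vanishes on $\Sigma_j^2$. Thus $\phi$ must be the integral of $\psi$ along the trajectories of $a_j$, and this integral is continuous. By \eqref{b1}, a trajectory has length less than $\ell/2$, so $\phi=0$ on $O_j^k$. A trajectory through a point outside $O_j^{3/2}$ avoids $O_j^1$. By \eqref{b2} it crosses $\Gamma$ transversally, and hence finitely often. We may start the integral at a negative time at which the trajectory is not on $\Gamma$. By the implicit function theorem, the crossing times and points depend smoothly on the endpoint, up to $\Gamma$ from each side. Hence $\phi$ is piecewise smooth.

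The commutator $[L_j,Z_l]$ vanishes on $\Sigma_j^2$. By \eqref{dz}, outside $O_j^2$ it is a combination of $L_j,Z_0,\dots,Z_M$ whose factors are coefficients. By induction, $L_jZ^I\phi$ is a sum of terms $cZ^{I'}\psi$ and $cZ^{I'}\phi$ with $|I'|\le|I|$ and $|c|\le C\Lambda^{|I|-|I'|}$. The function $Z^I\phi$ is continuous across $\Gamma$, hence Lipschitz. Integration along the trajectories and Gronwall's lemma give the first estimate, and also its analogue in $L^\infty$.

The normal derivatives in the second estimate are bounded by induction on their number. We use \eqref{dz} near $\Gamma\cap\Omega_j$, and $\phi=\int_0^t\psi\,dt'$ on $\Sigma_j^2$.
\end{proof}

\subsection{Solvability and tangential derivatives}
We next solve \eqref{L1}--\eqref{L2} with $\dot Q=0$. Let $H=\prod_jL^2(\Omega_j;\R^3)$, and put
\[
Y=(\dot B_j,\ d_j^{-1/2}\dot m_j)_j,\qquad AY=(\dot\mu_j,\ d_j^{1/2}\dot p_j)_j .
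\]
By \eqref{dots}, $A^{-1}$ is a symmetric matrix with blocks $G/J$, $d_j^{-1/2}a_j$ and $(\mu_j/d_j)\gamma$. It is uniformly positive by Lemma \ref{alg}(i). Since $a_j=0$ on $\Sigma_j^2$, the entries of $A$ and of $Z_lA$ are coefficients.

Let $\sfD_jB=d_j^{1/2}\nabla B$, where the gradient is taken in $\mathcal D'(\Omega_j)$, with the maximal domain in $L^2(\Omega_j)$. This operator is closed and densely defined, and $-\sfD_j^*\tilde m=\dv(d_j^{1/2}\tilde m)$ in $\mathcal D'(\Omega_j)$ on the domain of the adjoint. Therefore
\[
D(B_j,\tilde m_j)_j=(-\sfD_j^*\tilde m_j,\ \sfD_jB_j)_j
\]
is skew-adjoint on $H$. Let $E(B_j,\tilde m_j)_j=(0,d_j\tilde Q_j\tilde m_j^\perp)_j$, and note that $d_j\tilde Q_j$ is a coefficient. If $\sfF=(\sff_j,d_j^{1/2}\sfg_j)_j$, then a solution of
\begin{equation}\label{abs}
\p_t(AY)+DY+EY=\sfF
\end{equation}
satisfies \eqref{L1}--\eqref{L2} with $\dot Q=0$, in the sense of distributions on all of $\Omega_j$. Let $\cY$ be the space of functions $\phi$ that vanish in the past and have $Z^I\phi\in C([-T_0,T];L^2)$ for all $I$.

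\begin{lemma}\label{wave}
For $\sfF\in\cY$, equation \eqref{abs} has a unique solution $Y\in\cY$ with values in the domain of $D$. It satisfies $\sfE_s(Y)(t)\le C\int_0^t\sfE_s(\sfF)\,dt'$.
\end{lemma}

\begin{proof}
Let $\cY_0$ be the space of $C^\infty$ functions of $t$ with values in $H$ that vanish in the past. Suppose first that $\sfF\in\cY_0$. The scalar product of \eqref{abs} with $Y$ gives
\begin{equation}\label{energy}
\|Y(t)\|_H\le C\int_0^t\|\sfF\|_H\,dt' ,
\end{equation}
and hence uniqueness. Replace $D$ by its bounded spectral truncation $D\mathbf 1_{|D|\le R}$. We obtain an ordinary differential equation in $H$. Applying \eqref{energy} to it and to its time derivatives, we see that its solution is bounded in $\cY_0$, uniformly in $R$. A weak limit $Y\in\cY_0$ satisfies \eqref{abs} when tested against the domain of $D$. Since $D^*=-D$, it takes values in that domain. The map $\sfF\mapsto Y$ is continuous on $\cY_0$.

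Let $Z$ be one of $Z_1,\dots,Z_M$. Its flow $\Psi_\lambda$ preserves each component of $\T^2\setminus\Gamma$, and $d_j\circ\Psi_\lambda/d_j$ is smooth and positive on $\overline{\Omega_j}$. The pull-back of the function $\dot B_j$ and the one-form $\dot m_j^\perp$ therefore defines a group $T_\lambda$ of bounded operators on $H$. The pull-back of the density $\dot\mu_j$ and the one-form $\dot p_j$ defines the group $T'_\lambda=(T_\lambda^{-1})^*$. The chain rule for $\sfD_j$, and duality for $\sfD_j^*$, show that $T_\lambda$ preserves the domain of $D$ and that
\[
DT_\lambda=T'_\lambda D .
\]
So $T_\lambda Y$ solves \eqref{abs} with $A,E,\sfF$ replaced by $T'_\lambda AT_\lambda^{-1}$, $T'_\lambda ET_\lambda^{-1}$, $T'_\lambda\sfF$. The first two are multiplications by piecewise smooth matrices that depend smoothly on $\lambda$. The generators $\mathcal Z,\mathcal Z'$ of the two groups differ from $Z$ by fixed smooth matrices.

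Suppose that $Z\sfF\in\cY_0$. Then $(T_\lambda Y-Y)/\lambda$ solves \eqref{abs} with a source that converges in $\cY_0$, as $\lambda\to0$, to
\begin{equation}\label{comm}
\mathcal Z'\sfF-\p_t\big((\mathcal Z'A-A\mathcal Z)Y\big)-(\mathcal Z'E-E\mathcal Z)Y .
\end{equation}
Hence $\mathcal ZY\in\cY_0$ is the solution with source \eqref{comm}. The same holds for $\mathcal Z=\mathcal Z'=\p_t$. No spatial derivative of $Y$ occurs in \eqref{comm}. Induction on the number of spatial vector fields thus shows that $Y\in\cY$ if $\sfF\in\cY$.

Iterating \eqref{comm}, we find that the source for $\mathcal Z^IY$ consists, up to fixed smooth factors, of the following terms: $Z^{I_2}\sfF$ and $(Z^{I_1}E)Z^{I_2}Y$ with $|I_1|+|I_2|\le|I|$; and $(Z^{I_1}A)Z^{I_2}Y$ with $|I_1|+|I_2|\le|I|+1$ and $|I_2|\le|I|$. For $|I|\le s$, its norm in $H$ is therefore at most $C\Lambda^{|I|}(\sfE_s(\sfF)+\sfE_s(Y))$. We conclude by \eqref{energy} and Gronwall's lemma.
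\end{proof}

\subsection{Normal derivatives}

\begin{lemma}\label{normal}
Let $\sff,\sfg$ be piecewise smooth and vanish in the past. Let $(Y,\dot Q)\in\cY$ solve \eqref{L1}--\eqref{L3} off $\Gamma$, with $\dot Q_j=0$ on $O_j^2\cup\Sigma_j^1$. Then $(\dot r,\dot u,\dot Q)$ is piecewise smooth, and
\[
\nn{(\dot r,\dot u,\dot Q)}_{s-5}\le C\Lambda^5\eps,\qquad\eps:=\sup_t\sfE_s(Y,\dot Q)+\nn{(\sff,\sfg)}_s .
\]
The same is true if \eqref{L3} is replaced by $\dot Q=0$.
\end{lemma}

\begin{proof}
Away from $\Gamma$, all derivatives are tangential. We treat the wet half $0<z<z_0$ of the collar of $\Gamma_i$. The dry half is treated in the same way, omitting layer $i$. In the coordinates $(\sigma,z)$ the system reads
\begin{align}
\p_z\dot m_j^z&=\sff_j-\p_t\dot\mu_j-\p_\sigma\dot m_j^\sigma,\label{na}\\
\p_z\dot B_j&=\sfg_{jz}-\p_t\dot p_{jz}-\tilde Q_j\dot m_j^\sigma-\dot Q_jm_j^\sigma,\label{nb}\\
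\p_t\dot p_{j\sigma}&=\sfg_{j\sigma}-\p_\sigma\dot B_j+\tilde Q_j\dot m_j^z+\dot Q_jm_j^z,\label{nc}\\
\p_z\dot Q_j&=-\beta_j(\p_t\dot Q_j+a_j^\sigma\p_\sigma\dot Q_j+\gamma\dot p_j\cdot\nabla Q_j)\qquad(j\ne i).\label{nd}
\end{align}
The last equation is not needed if $\dot Q=0$. For $j\ne i$ we have $\tilde Q_j=Q_j$. For layer $i$ we have $\dot Q_i=0$ and $\dot m_i=\mu_i\gamma\dot p_i$, and the functions $z\tilde Q_i$, $(\mu_i/z)^{\pm1}$ are coefficients.

We write $\phi\in\cH(k,e)$ if the space-time $L^2$ norms satisfy
\[
\|\p_z^{k'}Z^\alpha\phi\|_{L^2}\le C\eps\Lambda^{|\alpha|+2k'+e}\qquad\text{whenever }k'\le k,\ |\alpha|+2k'+e\le s .
\]
These classes increase with $e$. They are preserved by multiplication with coefficients and by integration in time. They are also preserved by the Hardy operator
\[
\phi\longmapsto\frac1z\int_0^z\phi\,dz'=\int_0^1\phi(t,\sigma,\lambda z)\,d\lambda ,
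\]
because dilations commute with $Z^\alpha$ and $\int_0^1\lambda^{k'-1/2}d\lambda\le2$. Each of $\p_t,\p_\sigma,z\p_z$ maps $\cH(k,e)$ to $\cH(k,e+1)$. Finally, if $\phi\in\cH(0,0)$ and $\p_z\phi\in\cH(k,2)$, then $\phi\in\cH(k+1,0)$.

Let $V$ be the list of all $\dot\mu_j,\dot B_j,\dot m_j,\dot Q_j,\dot p_j$ except $\dot p_i$. By hypothesis, $V\in\cH(0,0)$. We claim that
\begin{equation}\label{claim}
V\in\cH(k,0)\quad\Longrightarrow\quad\dot p_i\in\cH(k,1)\ \text{ and }\ V\in\cH(k+1,0).
\end{equation}

\emph{The vanishing layer.} By \eqref{na}, $\p_z\dot m_i^z\in\cH(k,1)$. The trace of $\dot m_i^z$ at $z=0$ is zero, because $z^{-1/2}\dot m_i\in L^2$. The Hardy operator thus gives $\dot m_i^z/z\in\cH(k,1)$. Integrating \eqref{nc} in time, we get $\dot p_{i\sigma}\in\cH(k,1)$. From
\[
\dot m_i^z/z=(\mu_i/z)(\gamma^{z\sigma}\dot p_{i\sigma}+\gamma^{zz}\dot p_{iz})
\]
we deduce that $\dot p_i$ and $\dot m_i/z$ belong to $\cH(k,1)$. Hence $\p_z\dot m_i=(1+z\p_z)(\dot m_i/z)\in\cH(k,2)$, and $\p_z\dot B_i\in\cH(k,2)$ by \eqref{nb}.

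\emph{The other layers.} For $j\ne i$, equations \eqref{na}, \eqref{nb} and \eqref{nd} give $\p_z(\dot m_j^z,\dot B_j,\dot Q_j)\in\cH(k,1)$. We differentiate \eqref{nc} in $z$ and integrate in time, which gives $\p_z\dot p_{j\sigma}\in\cH(k,2)$.

Thus $\dot B_i$, $\dot m_i$ and $(\dot B_j,\dot m_j^z,\dot p_{j\sigma},\dot Q_j)_{j\ne i}$ belong to $\cH(k+1,0)$. By Lemma \ref{alg}(ii), $V$ is a combination of these functions whose factors are coefficients. This proves \eqref{claim}.

By induction, every derivative of $(\dot r,\dot u,\dot Q)$ of weight $l\le s-1$ has $L^2$ norm at most $C\eps\Lambda^{l+1}$. The embedding $H^2\subset L^\infty$ in three variables costs at most weight four, and the lemma follows.
\end{proof}

\subsection{The tame estimate}

\begin{theorem}\label{linear}
Let $\sff,\sfg$ be piecewise smooth and vanish in the past. Then \eqref{L1}--\eqref{L4} has a piecewise smooth solution that vanishes in the past and satisfies
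\begin{equation}\label{tame}
\nn{(\dot r,\dot u,\dot Q)}_{s-5}\le C\Lambda^5\nn{(\sff,\sfg)}_s .
\end{equation}
The solution does not depend on the choice of $s,\Lambda,K$ in \eqref{H}.
\end{theorem}

\begin{proof}
Let $Y^0$ solve \eqref{abs} with source $(\sff_j,d_j^{1/2}\sfg_j)_j$. Given $Y^n$, let $\dot Q^n$ solve \eqref{L3} with $\dot p=\dot p^n$, and let $Y^{n+1}$ solve \eqref{abs} with source $(0,-d_j^{1/2}\dot Q_j^nm_j^\perp)_j$. At each step $\dot p^n$ is piecewise smooth by the last assertion of Lemma \ref{normal}. By \eqref{b3}, Lemma \ref{transport} applies with $k=2$, and $\dot Q_j^n=0$ on $O_j^2\cup\Sigma_j^1$.

Since $\nabla Q_j=0$ on $\Sigma_j^1$, we have $\sfE_s(\gamma\dot p_j^n\cdot\nabla Q_j)\le C\sfE_s(Y^n)$. Lemmas \ref{transport} and \ref{wave} then give
\[
\sfE_s(Y^n,\dot Q^n)(t)\le\frac{C^{n+1}t^n}{n!}\nn{(\sff,\sfg)}_s .
\]
So the series $\sum_n(Y^n,\dot Q^n)$ converges in $\cY$. Its sum solves \eqref{L1}--\eqref{L3} in the sense of distributions on $\Omega_j$. Lemma \ref{normal} gives piecewise smoothness and \eqref{tame}. The equations across $\Gamma$ now mean that $[\dot m_j\cdot\nu]=[\dot B_j]=(a_j\cdot\nu)[\dot Q_j]=0$. This is \eqref{L4}, because $\dot Q_j=0$ near the zeros of $a_j\cdot\nu$.
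\end{proof}

\section{Approximate Solutions and Compatible Data}\label{s4}

Assume (A1)--(A3). Choose a formal series $\hat U$ in $t$, with coefficients in $C^\infty(\T^2)$, such that $\hat U|_{t=0}=U^0$ and $\hat U=\hat u_i$ on $\Sigma_i^3$ for each $i$. Let $\hat X$ be its formal flow. For a formal series $\hat\phi$ with piecewise smooth coefficients,
\[
\hat\phi\circ\hat X=\sum_n\frac{t^n}{n!}\,(\p_t+\hat U\cdot\nabla)^n\hat\phi\,\big|_{t=0}.
\]
In this section, $\hat r_j,\hat u_j,\hat q_j$ denote the series composed with $\hat X$. Thus (A4) says exactly that $\hat r_j,\hat u_j$ have continuous coefficients in $\Omega_j$. With $Q_j=\hat q_j$, these series formally solve $\cM_j=\cN_j=\cC_j=L_jQ_j=0$ off $\Gamma$. In particular $\hat q_j=q_j^0$ on $O_j^4$. On $\Sigma_j^3$ we have $\hat a_j=0$, hence $\p_t\hat\mu_j=0$, and so $\hat r_j=0$ on $\Gamma_j$.

\subsection{The approximate solution}

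\begin{lemma}\label{approx}
Assume {\rm(A1)--(A4)}. For small $c_0,T_0>0$ there is a basic state $(X^a,r^a,u^a,Q^a)$ on $[-T_0,T_0]$ with the following properties.
\begin{itemize}
\item[(i)] At $t=0$ it equals $(y,r^0,u^0,(1-\chi_{j,1})q_j^0)$, and $Q_j^a=q_j^0$ on $O_j^4$ for all $t$.
\item[(ii)] $\cM_j$, $\cN_j$ and $L_jQ_j^a$ vanish to infinite order at $t=0$.
\item[(iii)] \eqref{b1} and \eqref{b2} hold with $2c_0$ and $\ell/2$ on the right-hand sides, and $|F-\mathrm{Id}|\le1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
The jump of the tangential component of $\cN_j=0$ gives $[\hat q_j]\,\hat m_j\cdot\nu=0$ on $\Gamma\cap\Omega_j$. The series $\hat m_j\cdot\nu$ is invertible outside $K_j$, and $\hat q_j$ is constant near each point of $K_j$. Hence $[\hat q_j]=0$. Put $\hat Q_j=(1-\chi_{j,1})\hat q_j$. Since $\hat a_j=0$ on $\supp\chi_{j,1}$, the equations $\cM_j=\cN_j=L_jQ_j=0$ still hold formally with $Q_j=\hat Q_j$.

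We sum the series $\hat X,\hat r,\hat u,\hat Q$ by Borel's method, multiplying the terms of order $n\ge1$ by cut-offs that depend only on $t$ and $n$. This preserves continuity, the vanishing of $r_j$ on $\Gamma_j$, and the values of $Q_j$ on $O_j^4$ and $\Sigma_j^1$. We then replace $u_j$ by $(1-\chi_{j,2})u_j+\chi_{j,2}\p_tX$, which does not change its Taylor series. The result is admissible and satisfies (i) and (ii). Property (iii) follows by continuity from the choices in Section \ref{s31}.
\end{proof}

\subsection{Construction of compatible data}

\begin{proof}[Proof of Proposition \ref{data}]
We keep $\hat X$ and the series on the wet side. Near a component of $\Gamma_i$ we look for new series $(\mu_j,p_j,q_j)_{j\ne i}$ on the dry side. They are formal series in $(t,z)$ with coefficients smooth in $\sigma$, and their values at $z=0$ are the wet traces. With $Q_j=q_j$, we impose
\[
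\cM_j=0,\qquad\cN_{jz}=0,\qquad\cC_j=0,\qquad\p_zq_j=-\frac{\vartheta_j(\sigma,0)}{a_j^z}(\p_tq_j+a_j^\sigma\p_\sigma q_j).
\]
The first three equations express $\p_z(m_j^z,B_j,p_{j\sigma})$ through the unknowns and their derivatives in $t$ and $\sigma$. By Lemma \ref{alg}(ii), applied to the data, the system can be solved for the $z$-derivatives of all unknowns. It therefore has a unique formal solution.

Over $\Gamma\cap O_j^4$ the trace of $q_j$ is locally constant, and so is the series $q_j$. Hence $L_jq_j=0$ everywhere, and \eqref{bianchi} gives $\p_z\cN_{j\sigma}=0$. At $z=0$, $\cN_{j\sigma}$ depends only on the traces, so it vanishes as it does on the wet side. Thus the new series solve \eqref{fixed}.

By Borel's method in $z$, choose smooth functions $r_j,p_{jz},q_j$ on the dry side whose Taylor series are the new series at $t=0$, with $q_j$ locally constant near $K_j$. Define $p_{j\sigma}$ by integrating $\cC_j=0$ from $z=0$; it also has the prescribed Taylor series. The formal Cauchy problem in $t$ has a unique solution, so these data generate the new series. They therefore satisfy (A3) and (A4). Finally we glue them to the original data by a cut-off in a thin dry collar. Both agree on $\Gamma$, so the change is small in $L^\infty$, and (A1) and (A2) persist.
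\end{proof}

\section{Nash--Moser Iteration}\label{s5}

\subsection{An abstract scheme}
In this subsection all functions are piecewise smooth and vanish in the past. The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{smooth}
For even integers $0\le l\le k\le s$ with $l<s$,
\begin{equation}\label{interp}
|\phi|_k\le C|\phi|_l^{\frac{s-k}{s-l}}|\phi|_s^{\frac{k-l}{s-l}} .
\end{equation}
There are linear operators $S_\theta$, $\theta\ge1$, on this class of functions such that, for all $s,n\ge0$,
\begin{equation}\label{S}
|S_\theta\phi|_{s+n}\le C\theta^n|\phi|_s,\qquad|S_\theta\phi-\phi|_n\le C\theta^{-1}|\phi|_{2n+2}.
\end{equation}
\end{lemma}

We use a variant of the scheme of Saint Raymond \cite{SR}, in which the Newton equation is solved only up to a quadratic error.

\begin{lemma}\label{NM}
Let $n$ be even and $\cB=\{v:|v|_n\le\delta_0\}$. Let $\Phi,w$ be maps defined on $\cB$, with $\Phi$ continuous from $|\cdot|_n$ to $|\cdot|_0$. Assume that, whenever $v,v+v'\in\cB$,
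\begin{gather}
|\Phi(v)|_s+|w(v)|_s\le C_s(1+|v|_{s+n})\quad\text{for all even }s,\qquad|w(v)|_0\le C|\Phi(v)|_n,\label{N1}\\
|\Phi(v+v')|_0\le C\big(|\Phi(v)|_n^2+|v'|_n^2+|v'-w(v)|_n\big).\label{N2}
\end{gather}
If $|\Phi(0)|_0$ is small enough, in terms of $\delta_0$ and the constants, then $\Phi$ has a zero in $\cB$.
\end{lemma}

\begin{proof}
Let $\theta_0\ge2$, $\theta_{k+1}=\theta_k^{3/2}$, $v_0=0$, and $v_{k+1}=v_k+S_{\theta_k}w(v_k)$. We show by induction that, if $\theta_0$ is large and $|\Phi(0)|_0\le\theta_0^{-1}$, then $v_k\in\cB$ and $|\Phi(v_k)|_0\le\theta_k^{-1}$.

Assume this up to the index $k$. By \eqref{S} and \eqref{N1},
\[
1+|v_{l+1}|_{s+n}\le C_s\theta_l^n(1+|v_l|_{s+n})\qquad(l<k).
\]
We have $\prod_{l<k}\theta_l\le\theta_k^2$ and $C_s^k\le C_s'\theta_k$. Hence $|\Phi(v_k)|_s+|w(v_k)|_s\le C_s''\theta_k^{2n+1}$, where the exponent does not depend on $s$ and the constant does not depend on $k$ or $\theta_0$. Using \eqref{interp} with large $s$, and \eqref{N1}, we obtain in turn
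\[
|\Phi(v_k)|_n\le C\theta_k^{-9/10},\qquad|w(v_k)|_0\le C\theta_k^{-9/10},\qquad|w(v_k)|_l\le C_l\theta_k^{-4/5}\ \text{ for every }l .
\]
For large $\theta_0$ it follows that $|v_{k+1}|_n\le C\sum_l\theta_l^{-4/5}\le\delta_0$. By \eqref{N2} and \eqref{S},
\[
|\Phi(v_{k+1})|_0\le C(\theta_k^{-9/5}+\theta_k^{-8/5})\le\theta_{k+1}^{-1}.
\]
This closes the induction. The sequence $v_k$ converges in every norm $|\cdot|_l$, and its limit is a zero of $\Phi$.
\end{proof}

\subsection{The nonlinear map}
From now on we assume (A1)--(A4) and take $n=24$. The unknown is $v=(\zeta_j,r_j',u_j')_j$. Its components are piecewise smooth on $\Omega_j$, with values in $\R^2\times\R\times\R^2$, and vanish in the past. They are subject to no condition on $\Gamma$. Admissibility is restored by a linear map $\Pi$.

By Seeley \cite{Se}, there are numbers $c_l$ with $\sum_l|c_l|2^{lk}<\infty$ and $\sum_lc_l(-2^l)^k=1$ for all $k\ge0$. For $\phi$ supported in $\Sigma_j^{7/2}$, let $\mathcal E_j\phi$ equal $\phi$ on $\overline{\Omega_j}$, equal $\sum_lc_l\phi(t,\sigma,-2^lz)$ in the dry half of the collar of $\Gamma_j$, and vanish elsewhere. This extension is smooth on $\T^2$, and it is bounded in each norm $|\cdot|_s$ because dilations commute with $z\p_z$. Define $\Pi v=(X'',r'',u'')$ by
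\begin{equation}\label{Pi}
\begin{gathered}
X''=\sum_j\mathcal E_j(\chi_{j,3}\zeta_j),\qquad r_j''=r_j'-\sum_i\chi_{i,1}[r_j']_{\Gamma_i},\\
u_j''=(1-\chi_{j,2})u_j'+\chi_{j,2}\p_tX''-\sum_{i\ne j}\chi_{i,1}[u_j']_{\Gamma_i}.
\end{gathered}
\end{equation}
Here $r_j',u_j'$ are extended by zero outside $\Omega_j$, and the jumps are extended as constants along the normals. The triple
\[
(X,r,u)=(X^a,r^a,u^a)+\Pi v
\]
is admissible. We fix $\delta_0\le1$ so small that, for $v\in\cB$, it satisfies \eqref{b1}, \eqref{b2} and $|F-\mathrm{Id}|\le1/2$. Then each $X(t,\cdot)$ is a diffeomorphism.

The function $\mathbf 1_{t\ge0}L_jQ_j^a$ is piecewise smooth and vanishes on $O_j^4\cup\Sigma_j^1$. By Lemma \ref{transport} with $k=3$, there is a unique continuous, piecewise smooth $Q_j=Q_j[v]$ such that
\begin{equation}\label{Q}
L_jQ_j=0\ \text{ for }t\ge0,\qquad Q_j=Q_j^a\ \text{ for }t\le0 ,
\end{equation}
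and it satisfies \eqref{b3}. Thus $(X,r,u,Q)$ is a basic state. We define
\[
\Phi(v)=\mathbf 1_{t\ge0}\,(\cM_j,\cN_j)_j ,
\]
which is piecewise smooth by Lemma \ref{approx}(ii). Since $\cC_j=\kappa_j$ at $t=0$, identity \eqref{bianchi} gives
\begin{equation}\label{C}
\cC_j-\kappa_j=\int_0^t(\curl\cN_j-Q_j\cM_j)\,dt'\qquad(t\ge0).
\end{equation}

\subsection{The Newton direction}
Let $(\dot r,\dot u,\dot Q)$ be given by Theorem \ref{linear} with $(\sff,\sfg)=-\Phi(v)$. Let $\dot\zeta_j$ be the solution, vanishing in the past, of the ordinary differential equation
\begin{equation}\label{ode}
\p_t\dot\zeta_j=\dot u_j+(F^{-1}\dot\zeta_j)\cdot\nabla u_j .
\end{equation}
Put $\delta X=\sum_j\mathcal E_j(\chi_{j,3}\dot\zeta_j)$ and $\xi=F^{-1}\delta X$, and define $\delta r,\delta u,\delta Q$ by \eqref{delta}. We set
\[
w(v)=(\dot\zeta_j,\delta r_j,\delta u_j)_j .
\]
By \eqref{ode}, and since $u_j=\p_tX$ on $\Sigma_j^2$, we have
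\begin{equation}\label{gauge}
\delta u_j=\p_t\delta X\ \text{ on }\Sigma_j^3,\qquad\mu_j\p_t\xi=\mu_j\gamma\dot p_j=\dot m_j\ \text{ on }\Sigma_j^2 .
\end{equation}

\section{Estimates for the Iteration}\label{s6}

We verify the hypotheses of Lemma \ref{NM}. Throughout, $v\in\cB$ and $\eps=|\Phi(v)|_{n}$.

\subsection{Estimate of the Newton direction}

\begin{lemma}\label{tameN}
The estimates \eqref{N1} hold. Moreover, $|(w(v),\xi,\delta Q)|_6\le C\eps$ and $|Q|_{18}\le C$.
\end{lemma}

\begin{proof}
Let $s\ge6$ be even, let $\phi$ vanish in the past with $|\phi|_6\le C$, and define $\Lambda$ by $\Lambda^s=1+|\phi|_{s+6}$. By \eqref{interp}, $|\phi|_{l+6}\le C\Lambda^l$ for even $l\le s$. Hence
\begin{equation}\label{Lam}
|\phi|_{l+5}\le C\Lambda^l\qquad\text{for all }0\le l\le s .
\end{equation}
By \eqref{Pi} and the formula $r_j/z=\int_0^1(\p_zr_j)(t,\sigma,\lambda z)\,d\lambda$, the functions in \eqref{H} that do not involve $Q$ satisfy $|\cdot|_l\le C(1+|v|_{l+4})$.

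First take $\phi=v$. Then the part of \eqref{H} that concerns $(X,r,u)$ holds with $K$ independent of $v$. Lemma \ref{transport} gives
\[
|Q-Q^a|_s\le C\Lambda^s=C(1+|v|_{s+6}).
\]
Next take $\phi=(v,Q-Q^a)$. Now all of \eqref{H} holds with $K$ independent of $v$, and $\Lambda^s\le C(1+|v|_{s+12})$. In particular $\nn{\Phi(v)}_s\le C$. Theorem \ref{linear}, and Gronwall's lemma for the derivatives of \eqref{ode}, yield
\[
\nn{(w(v),\xi,\delta Q)}_{s-5}\le C\Lambda^5\nn{\Phi(v)}_s .
\]
Thus $|\Phi(v)|_s+|w(v)|_{s-6}\le C(1+|v|_{s+12})$. For $s=12$ the parameter $\Lambda$ is bounded on $\cB$, which gives the remaining estimates.
\end{proof}

\subsection{Estimate of the errors on the fronts}

\begin{lemma}\label{jumps}
The difference $\Pi w(v)-(\delta X,\delta r,\delta u)$ has zero first component, and its piecewise $C^1$ norm is at most $C\eps^2$.
\end{lemma}

\begin{proof}
By \eqref{Pi} and \eqref{gauge}, it suffices to show that $\delta r_i$, and $[\delta r_j]$, $[\delta u_j]$ for $j\ne i$, are $O(\eps^2)$ in $C^1([0,T]\times\Gamma_i)$.

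On $\Sigma_i^2$ we have $\cM_i=\p_t\mu_i$, which vanishes on $\Gamma_i$. So \eqref{L1} and \eqref{gauge} give $\p_t\dot\mu_i+\p_t\xi\cdot\nabla\mu_i=0$ on $\Gamma_i$. Also $J\delta r_i=\dot\mu_i+\xi\cdot\nabla\mu_i$ there. Hence
\[
\p_t(J\delta r_i)=\xi\cdot\nabla\cM_i\qquad\text{on }\Gamma_i ,
\]
and $\delta r_i=O(\eps^2)$.

Now let $j\ne i$. The functions $p_j,B_j,m_j,Q_j$ are continuous across $\Gamma_i\cap\Omega_j$, so $[\cN_j\cdot\tau]=0$. The tangential component of \eqref{L2} and the conditions \eqref{L4} then give $[\dot p_j\cdot\tau]=0$.

Let $p_j^*,m_j^*,B_j^*$ be defined by \eqref{dots} with $(\delta r,\delta u)$ in place of $(\dot r,\dot u)$. The quantities $p_j,m_j,B_j$ are smooth functions of $(t,y,r,u_j)$, and $r,u_j,\xi$ are continuous. Therefore $[B_j^*]=[\dot B_j+\xi\cdot\nabla B_j]$, and similarly for $p_j^*$ and $m_j^*$. Only the normal derivatives of $p_j,m_j,B_j$ jump. With \eqref{L4} and \eqref{res} we obtain
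\[
[B_j^*]=\xi\cdot[\cN_j],\qquad[m_j^*\cdot\nu]=(\xi\cdot\nu)[\cM_j],\qquad[p_j^*\cdot\tau]=-(\xi\cdot\nu)[\cC_j].
\]
These are $O(\eps^2)$ by Lemma \ref{tameN} and \eqref{C}. We move the term $G_{ji}\delta r_i=O(\eps^2)$ of $[B_j^*]$ to the right-hand side, and apply Lemma \ref{alg}(ii) for the dry side.
\end{proof}

\subsection{Estimate of the quadratic error}

\begin{lemma}\label{quad}
The estimate \eqref{N2} holds, and $|\Phi(v+v')-\Phi(v)|_0\le C|v'|_n$.
\end{lemma}

\begin{proof}
All bounds below are in the supremum norm for $t\ge0$. Put
\[
\Theta=\eps^2+|v'|_n^2+|v'-w(v)|_n ,
\]
and let $a_j'$, $Q_j'$ be the changes of $a_j$, $Q_j$ when $v$ is replaced by $v+v'$. By Taylor's formula and Lemma \ref{jumps}, $a_j'=O(|v'|_n)$ and $a_j'-\delta a_j=O(\Theta)$. With $L_j'=L_j+a_j'\cdot\nabla$, equation \eqref{Q} gives $L_j'Q_j'=-a_j'\cdot\nabla Q_j$. Hence $Q_j'=O(|v'|_n)$, which proves the second assertion.

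By \eqref{Q}, $(a_j\cdot\nu)[\p_\nu Q_j]=0$. Together with \eqref{b2} and \eqref{b3}, this shows that $\nabla Q_j$ is continuous. So $\delta Q_j$ is continuous by \eqref{L4}, and it is Lipschitz. Equations \eqref{L3}, \eqref{Q} and Lemma \ref{good} give $L_j\delta Q_j=-\delta a_j\cdot\nabla Q_j$. Therefore
\[
L_j'(Q_j'-\delta Q_j)=-(a_j'-\delta a_j)\cdot\nabla Q_j-a_j'\cdot\nabla\delta Q_j=O(\Theta),
\]
and integration along the trajectories yields $Q_j'-\delta Q_j=O(\Theta)$.

The residuals $\cM,\cN$ are smooth functions of $Q$, of the $1$-jet of $(r,u)$, and of the $2$-jet of $X$. By Taylor's formula and Lemma \ref{jumps},
\[
\Phi(v+v')=(\cM+\delta\cM,\ \cN+\delta\cN)+O(\Theta).
\]
By \eqref{gauge}, $(\kappa_j/\mu_j)\dot m_j=\kappa_j\p_t\xi$. Lemma \ref{good} and \eqref{L1}--\eqref{L2} therefore give
\[
\cM_j+\delta\cM_j=\dv(\cM_j\xi),\qquad\cN_j+\delta\cN_j=\cL_\xi\cN_j+(\cC_j-\kappa_j)\p_t\xi^\perp .
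\]
Both expressions are $O(\eps^2)$ by Lemma \ref{tameN} and \eqref{C}.
\end{proof}

\section{Proof of the Main Results}\label{s7}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{tameN} and \ref{quad}, Lemma \ref{NM} applies with constants independent of $T$. By Lemma \ref{approx}(ii), $|\Phi(0)|_0\to0$ as $T\to0$. So for small $T$ there is $v\in\cB$ with $\Phi(v)=0$.

Then $\cC_j=\kappa_j$ by \eqref{C}, and $\kappa_ja_j=0$ by \eqref{adm}. Thus \eqref{fixed} holds on $[0,T]$. We extend $u_j$ by $U$ outside $\Omega_j$ and return to the variable $x$. This gives a regular solution with the prescribed data.

At each time, (A1) and (A2) follow from \eqref{adm} and \eqref{b1}. Property (A3) follows from \eqref{b2} and \eqref{b3}, since $q_j=Q_j$ where $\kappa_j=0$. Property (A4) holds for every regular solution.
\end{proof}

\subsection{Stability and uniqueness}
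We use the relative energy method of Dafermos \cite{Da}, with one correction for the shear and one for the displacement of the fronts.

\begin{proof}[Proof of Theorem \ref{uniq}]
We work in the variable $x$, with $U=\p_tX\circ X^{-1}$ and $\bar u_j=U$ outside $\Omega_j(t)$. Any other Lipschitz extension of $\bar u_j$ gives an equivalent functional $\cD$. Put
\[
D_j=\p_t+u_j\cdot\nabla,\quad\bar D_j=\p_t+\bar u_j\cdot\nabla,\quad e_j=r_j-\bar r_j,\quad w_j=u_j-\bar u_j,\quad c_j=\bar u_j-U .
\]
Let $\varphi_j=(1-\chi_{j,1})\circ X^{-1}$ in $\Omega_j(t)$. Then $\varphi_j=1$ on $\supp c_j$ and $\bar D_j\varphi_j=0$. For small $\eta$, $r_j$ is bounded below on $\supp\varphi_j$.

\emph{Step 1: the sign of the kink.} At a point of $\Gamma_i(t)$, let $\alpha_k=[\p_\nu\bar r_k]$. For the layers $j\ne i$ present there, the jumps of \eqref{sys} give
\[
(c_j\cdot\nu)\alpha_j+\bar r_j[\p_\nu\bar u_j]\cdot\nu=0,\qquad(c_j\cdot\nu)[\p_\nu\bar u_j]\cdot\nu+(G\alpha)_j=0 .
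\]
Hence $(G\alpha)_j=(c_j\cdot\nu)^2\alpha_j/\bar r_j$, and
\[
\alpha_i(G\alpha)_i=G\alpha\cdot\alpha-\sum_{j\ne i}\frac{(c_j\cdot\nu)^2}{\bar r_j}\alpha_j^2\ge\cR(U)\alpha\cdot\alpha>0 .
\]
Since $\alpha_i>0$, we conclude that $[\p_\nu\bar P_i]=(G\alpha)_i>0$.

Let $R_j=\bar D_j\bar u_j+f\bar u_j^\perp+\nabla\bar P_j$. It vanishes in $\Omega_j(t)$. Since $\bar u_j=U$ is smooth across $\Gamma_j(t)$, the dry trace of $R_j$ is $-[\p_\nu\bar P_j]\nu$. Where $\dist(x,\Omega_j(t))\le\eta$, define
\[
\psi_j=[\p_\nu\bar P_j]\,\dist(x,\Omega_j(t)),
\]
with the jump evaluated at the nearest point of $\Gamma_j(t)$, and $\psi_j=0$ in $\Omega_j(t)$. This function is Lipschitz and comparable to the distance. As $\bar D_j$ is tangent to the front,
\begin{equation}\label{psi}
|R_j-\nabla\psi_j|+|\bar D_j\psi_j|\le C\psi_j .
\end{equation}

\emph{Step 2: the modified energy.} Let
\[
\tilde\cD=\int\Big(\tfrac12Ge\cdot e+\sum_j\big(\tfrac12r_j|w_j|^2+e_jc_j\cdot w_j+r_j\psi_j+\varphi_j^2|q_j-\bar q_j|^2\big)\Big)dx .
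\]
The first three terms of the integrand add up to
\[
\tfrac12\big(G-\diag(|c_j|^2/r_j)\big)e\cdot e+\tfrac12\sum_jr_j|w_j+e_jc_j/r_j|^2 .
\]
At a given point, $e_j\ne0$ only for layers with $\dist(x,\Omega_j(t))<\eta$. On these indices the matrix is uniformly positive for small $\eta$, by \eqref{b1} and continuity. Hence $\tilde\cD$ is comparable to $\cD$.

\emph{Step 3: the energy inequality.} The differences satisfy
\begin{gather*}
\p_te_j+\dv(e_j\bar u_j+r_jw_j)=0\quad\text{on }\T^2,\\
D_jw_j=-\nabla(Ge)_j-R_j-w_j\cdot\nabla\bar u_j-fw_j^\perp\quad\text{on }\{r_j>0\}.
\end{gather*}
These equations and \eqref{psi} give, for almost every $t$,
\begin{align*}
\frac d{dt}\int\tfrac12Ge\cdot e&=\sum_j\int(e_j\bar u_j+r_jw_j)\cdot\nabla(Ge)_j,\\
\frac d{dt}\int r_j\big(\tfrac12|w_j|^2+\psi_j\big)&=-\int r_jw_j\cdot\nabla(Ge)_j+O(\cD),\\
\frac d{dt}\int e_jc_j\cdot w_j&=\int e_j\bar D_j(c_j\cdot w_j)+\int r_jw_j\cdot\nabla(c_j\cdot w_j)\\
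&=-\int e_jc_j\cdot\nabla(Ge)_j+\int r_jc_j\cdot(w_j\cdot\nabla w_j)+O(\cD).
\end{align*}
The terms containing $\nabla(Ge)$ add up to
\[
\sum_j\int e_jU\cdot\nabla(Ge)_j=-\frac12\int(\dv U)\,Ge\cdot e=O(\cD).
\]
In the remaining integral we write
\[
w_j\cdot\nabla w_j=\tfrac12\nabla|w_j|^2+(\curl w_j)w_j^\perp,\qquad\curl w_j=r_j(q_j-\bar q_j)+\bar q_je_j .
\]
After an integration by parts in the first term, this integral is $O(\cD)$ as well.

Near $\supp\varphi_j$, the function $q_j$ is a bounded weak solution of $D_jq_j=0$, and $\bar q_j$ is Lipschitz. Thus
\[
D_j\big(\varphi_j(q_j-\bar q_j)\big)=(q_j-\bar q_j)\,w_j\cdot\nabla\varphi_j-\varphi_jw_j\cdot\nabla\bar q_j .
\]
The right-hand side has $L^2$ norm $O(\cD^{1/2})$. Since $u_j$ is Lipschitz, the last term of $\tilde\cD$ also has derivative $O(\cD)$. Gronwall's lemma now gives $\cD(t)\le C\cD(t_0)$.

\emph{Step 4: uniqueness.} Let $(r,u)$ be a Lipschitz solution with the same data, and suppose that it agrees with $(\bar r,\bar u)$ up to a time $t_0<T$. The set $\{r_j>0\}$ is transported by the bounded Lipschitz field $u_j$. So the hypotheses of the estimate hold on some interval $[t_0,t_1]$ with $t_1>t_0$. Since $\cD(t_0)=0$, the solutions agree up to $t_1$. By continuity they agree on $[0,T]$.
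\end{proof}

\subsection{The shear condition for two layers}

\begin{proof}[Proof of Theorem \ref{sharp}]
In the direction of a unit vector $\omega$, the characteristic speeds are $u_1\cdot\omega$, $u_2\cdot\omega$ and the four gravity wave speeds. The latter are the roots $\lambda$ of $\det M=0$, where
\[
M=G-\diag\big((\lambda-u_j\cdot\omega)^2/r_j\big).
\]
The matrix $G$ is positive definite and $G_{12}\ne0$. For real $\lambda$, the two eigenvalues of $M$ are therefore distinct and smooth. They tend to $-\infty$ as $|\lambda|\to\infty$.

(i) If $\cR(U)>0$, then $M>0$ at $\lambda=U\cdot\omega$. Each eigenvalue has a zero on each side of this value, which gives four distinct roots.

Conversely, let $\Xi(\varsigma)$ be the maximum over $\lambda$ of the smaller eigenvalue. It depends continuously on $\varsigma=(u_2-u_1)\cdot\omega$, and $\Xi(0)>0$. If $\Xi(\varsigma)=0$, then the maximizing $\lambda$ is a multiple root. So if the roots are distinct in every direction, then $\Xi(|u_2-u_1|)>0$. Take $\omega$ in the direction of $u_2-u_1$ and $\lambda$ with $M>0$. Then $U=u_1+(\lambda-u_1\cdot\omega)\omega$ satisfies $\cR(U)=M>0$.

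(ii) On $\Gamma_i$, the condition $\cR(u_i)>0$ means $|u_1-u_2|^2<r_j\det G/G_{ii}$. For both choices of $i$, the right-hand side equals $g(1-\rho_1/\rho_2)h_j$. This is \eqref{shear}.

If the opposite strict inequality holds, choose $\omega$ with $\det G/G_{ii}<\varsigma^2/r_j<G_{jj}$. At nearby points of $\Omega_i$ write $\lambda=u_i\cdot\omega+\sqrt{r_i}\,\lambda'$. As the point tends to the given point of the front, $\det M$ converges, locally uniformly in $\lambda'\in\mathbb C$, to
\[
(G_{ii}-\lambda'^2)(G_{jj}-\varsigma^2/r_j)-G_{12}^2 .
\]
The roots of this polynomial are purely imaginary and nonzero. By Hurwitz's theorem, $\det M$ has non-real roots at all sufficiently close points.

Part (iii) is proved in Appendix \ref{appB}.
\end{proof}

\appendix
\section{Interpolation and Smoothing}\label{appA}

We prove Lemma \ref{smooth}. By a partition of unity in $y$, it suffices to treat functions on $(-\infty,T]\times\R\times[0,\infty)$ that are supported in a fixed bounded set of $(\sigma,z)$. Interior patches are simpler, and are treated in the same way.

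Inequality \eqref{interp} follows by iteration from
\[
|\phi|_k^2\le C|\phi|_{k-2}|\phi|_{k+2},\qquad k\ge2 .
\]
To prove this, consider a derivative $\p_z^lZ^\alpha\phi$ of weight at most $k$. If $l\ge1$, it equals $\p_z\psi$, where $\psi$ is a derivative of weight at most $k-2$. We then use Landau's inequality $\|\p_z\psi\|_\infty^2\le4\|\psi\|_\infty\|\p_z^2\psi\|_\infty$. If $l=0$, it is an ordinary derivative in the variables $(t,\sigma,\log z)$, which range over a half-space. We then use the classical inequality $\|\phi\|_{C^k}^2\le C\|\phi\|_{C^{k-2}}\|\phi\|_{C^{k+2}}$.

Take $\varrho\in C_c^\infty((0,1)^3)$ with $\int\varrho=1$, and put
\[
S_\theta\phi(t,\sigma,z)=\int\varrho(a)\,\phi\Big(t-\frac{a_0}\theta,\sigma+\frac{a_1}\theta,z+\frac{a_2}\theta\Big)da .
\]
This operator preserves vanishing in the past and commutes with $\p_t,\p_\sigma,\p_z$. An integration by parts shows that $[z\p_z,S_\theta]$ is an operator of the same form, with kernel $\p_{a_2}(a_2\varrho)$. Hence $|S_\theta\phi|_s\le C|\phi|_s$.

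A derivative of weight at most $s+n$ is obtained from one of weight at most $s$ by applying at most $n$ of the fields $\p_t,\p_\sigma,z\p_z,\p_z$. We let these act on the kernel. Since $z$ is bounded, this gives the first estimate in \eqref{S}. The second follows from
\[
|S_\theta\phi-\phi|_n\le C\|S_\theta\phi-\phi\|_{C^n}\le C\theta^{-1}\|\phi\|_{C^{n+1}}\le C\theta^{-1}|\phi|_{2n+2}.
\]
The global operator is $\sum_\alpha\tilde\psi_\alpha S_\theta(\psi_\alpha\phi)$, where $\{\psi_\alpha\}$ is the partition of unity and the cut-off $\tilde\psi_\alpha$ equals $1$ on $\supp\psi_\alpha$. \qed

\section{The Obstruction at Grazing Points}\label{appB}

We prove Theorem \ref{sharp}(iii), and drop the index $j$. Let $z(t,x)$ be the signed distance to $\Gamma_i(t)$, and $\nu=\nabla z$. Let $\varsigma=(u-u_i)\cdot\nu$ on the front. Functions on the front are extended as constants along the normals.

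We extend the solution smoothly from each side, and mark the wet and dry extensions by $+$ and $-$. Both solve their equations to infinite order at $z=0$. Write $\Delta\phi=\phi^+-\phi^-$ and $D=\p_t+u^+\cdot\nabla$, and expand
\[
\Delta\log r=\alpha z+\cdots,\qquad\Delta u=zu^{(1)}+z^2u^{(2)}+\cdots,\qquad\Delta q=q^{(0)}+zq^{(1)}+z^2q^{(2)}+\cdots .
\]
We have $Dz=\varsigma+\lambda z+O(z^2)$ with $\lambda=\nu\cdot\p_\nu u^+$. To infinite order at $z=0$,
\begin{align}
&D\Delta\log r+\Delta u\cdot\nabla\log r^-+\dv\Delta u=0,\label{E1}\\
&D\Delta q+\Delta u\cdot\nabla q^-=0,\label{E2}\\
&\curl\Delta u=\Delta(qr).\label{E3}
\end{align}

We first work on the open part of the front where $\varsigma\ne0$. The jump of the momentum equation is $\varsigma u^{(1)}+[\p_\nu P_j]\nu=0$. Together with \eqref{E1} at order $z^0$, it gives
\begin{equation}\label{E4}
u^{(1)}=-\alpha\varsigma\nu,\qquad G_{ij}\p_\nu r_i+G_{jj}\,r\alpha=[\p_\nu P_j]=\alpha\varsigma^2 .
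\end{equation}
Then \eqref{E3} at order $z^0$ gives $q^{(0)}=0$. Equation \eqref{E2} at orders $z^0$ and $z^1$ gives
\[
q^{(1)}=0,\qquad q^{(2)}=\tfrac12\alpha\,\p_\nu q .
\]

We now write $\equiv$ for equality on the front up to $O(\varsigma)$. The terms of order $z$ in \eqref{E1} and \eqref{E3}, and of order $z^2$ in \eqref{E2}, are
\begin{gather}
D\alpha+\lambda\alpha+2u^{(2)}\cdot\nu\equiv0,\label{E5}\\
-\alpha\,\p_\tau\varsigma-2u^{(2)}\cdot\tau\equiv\alpha\,(f+\nu\cdot\p_\tau u-\tau\cdot\p_\nu u),\label{E6}\\
Dq^{(2)}+2\lambda q^{(2)}+u^{(2)}\cdot\nabla q\equiv0 .\label{E7}
\end{gather}
Differentiating $Dz$ along $\tau$, we get $D\nu=(\p_\tau\varsigma-\nu\cdot\p_\tau u)\tau$. Differentiating $Dq^+=0$ along $\nu$, we then get
\[
D(\nu\cdot\nabla q^+)=(\p_\tau\varsigma-\nu\cdot\p_\tau u-\tau\cdot\p_\nu u)\,\p_\tau q-\lambda\,\p_\nu q .
\]
Since $2Dq^{(2)}\equiv D(\alpha\,\nu\cdot\nabla q^+)$, twice \eqref{E7} becomes
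\[
\big(D\alpha+\lambda\alpha+2u^{(2)}\cdot\nu\big)\p_\nu q+\big(\alpha(\p_\tau\varsigma-\nu\cdot\p_\tau u-\tau\cdot\p_\nu u)+2u^{(2)}\cdot\tau\big)\p_\tau q\equiv0 .
\]
By \eqref{E5} and \eqref{E6}, this says that
\[
\alpha\,(f+2\nu\cdot\p_\tau u)\,\p_\tau q\equiv0 .
\]
At $t=0$ we let the point tend to the given grazing point, so that $\varsigma\to0$. By \eqref{E4}, the limit of $\alpha$ is $-G_{ij}\p_\nu r_i/(G_{jj}r)\ne0$. This proves \eqref{obstr}. \qed

\end{document}
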